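\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\f}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\eq}{\approx}
\newcommand{\leqn}{\preccurlyeq}
\newcommand{\eleq}{\sqsubseteq}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\up}{{\uparrow}}
\newcommand{\img}{\mathrm{Im}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Exact Types of Intermediate Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All four exact unification types are shown to occur for equational classes of Heyting algebras. In particular, continuum many intermediate logics have nullary unification type and infinitary exact type. Cabrer and Metcalfe asked whether any equational class has this combination of types. The result also shows that the conjectured absence of infinitary unification among intermediate logics does not carry over to exact unification. A further continuum of intermediate logics have nullary exact type. All of these logics have the finite model property. The infinitary examples are obtained from a description, in terms of finite Kripke models, of a complete set of exact unifiers for every unification problem.
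\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about admissible rules in intermediate logics rests on a finiteness property. Ghilardi~\cite{Ghi99} proved that the intuitionistic unifiers of a formula are all instances of finitely many of them. A rule can therefore be tested for admissibility on finitely many substitutions, a fact that also underlies Iemhoff's axiomatization of the admissible rules~\cite{Iem01}. Many other intermediate logics lack this property~\cite{Ghi04,DKW}. This paper studies how far it can be recovered by comparing unifiers more coarsely.\footnote{See~\cite{CZ97} for background on intermediate logics, Heyting algebras, and Kripke semantics.}

Let $\V$ be an equational class and $\Si$ a finite set of identities whose variables form the set $X$. A {\em $\V$-unifier} of $\Si$ is a substitution $\si$, defined on $X$, that turns each member of $\Si$ into an identity valid in $\V$. There are two natural preorders on unifiers. We write $\si \leqn \tau$ if, modulo $\V$, $\si$ is a substitution instance of $\tau$. We write $\si \eleq \tau$ if
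\[
\V \models \tau(\alpha) \eq \tau(\beta) \quad \Longrightarrow \quad \V \models \si(\alpha) \eq \si(\beta)
\]
for all formulas $\alpha,\beta$ over $X$. The first preorder determines the {\em unification type} of $\V$. The second, introduced by Cabrer and Metcalfe~\cite{CM15}, determines its {\em exact type}. In each case the type is unitary, finitary, infinitary, or nullary.

The coarser preorder retains what is needed for checking admissibility, and it often behaves much better. Every locally finite class has unitary or finitary exact type, as does the class of MV-algebras~\cite{CM15}. Hence the many locally tabular intermediate logics with nullary unification found in~\cite{Ghi04,DKW} cause no difficulty for exact unification. The classes with non-finitary exact type listed in~\cite{CM15} are semigroups and modal algebras, the latter by an argument of Je\v{r}\'abek~\cite{Jer15} for the non-transitive logic $\mathrm{K}$. To our knowledge, no intermediate logic with infinitary or nullary exact type has been described.

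The infinitary case is of special interest. Dzik, Kost, and Wojtylak~\cite{DKW} conjecture that no intermediate logic has infinitary unification type. Cabrer and Metcalfe ask whether there is any equational class with nullary unification type and infinitary exact type. Our main result provides such classes among Heyting algebras.

\begin{theorem}\label{t:main}
There are continuum many varieties of Heyting algebras with nullary unification type and infinitary exact type, and continuum many with nullary unification type and nullary exact type. All of them can be taken to be generated by their finite members.
\end{theorem}

A single problem suffices to show that a class is not finitary. To show that it is infinitary, however, we must also prove that {\em no} problem is nullary, and this is the main task of the paper. We use the logic of a union of frame classes $\C_n$, where two frames can be placed above a common root only if they belong to the same class. A unifier may then treat the different classes differently, and we determine exactly how much freedom it has.

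Several ingredients are classical. The classes are separated by Jankov formulas~\cite{Jan68} of frames built from the Rieger--Nishimura ladder, in the manner of Fine's antichain~\cite{Fin74}. Their common part contains the frames of bounded branching studied by Gabbay and de Jongh~\cite{GdJ74}. The idea of building unifiers from classes of models that are closed under adding a root is Ghilardi's~\cite{Ghi99}.

The paper is arranged as follows. Section~\ref{s:models} translates the exact preorder into inclusion between sets of finite models. Section~\ref{s:frames} introduces the frame classes, and Section~\ref{s:canonical} constructs their canonical unifiers. The types are computed in Section~\ref{s:cases}, and some open problems are collected in Section~\ref{s:remarks}.

\section{Exact Unification and Kripke Models}\label{s:models}

A subset of a preordered set is {\em complete} if every element lies below one of its members, and a {\em $\mu$-set} is a complete set of pairwise incomparable elements. A $\mu$-set exists iff every element lies below a maximal one. A non-empty preordered set is {\em unitary}, {\em finitary}, or {\em infinitary} if it has a $\mu$-set whose size is, respectively, one, finite and greater than one, or infinite. It is {\em nullary} if it has no $\mu$-set. The unification type and the exact type of $\V$ are the worst types, in this order, of the unifiers of a unifiable finite set $\Si$ under $\leqn$ and $\eleq$, respectively. Note that $\si \leqn \tau$ implies $\si \eleq \tau$.

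\begin{lemma}\label{l:union}
If a poset is a union of finitely many subposets that have $\mu$-sets, then it has a $\mu$-set.
\end{lemma}
\begin{proof}
Suppose that $p$ lies below no maximal element. Then above $p$ there is an infinite strictly increasing sequence, each member of which is maximal in one of the subposets. Two of its members are maximal in the same subposet, a contradiction.
\end{proof}

Formulas are built from $\land,\lor,\to,\bot$, and $\top$ abbreviates $\bot \to \bot$. A {\em frame} is a finite poset with a least element, its {\em root}. For a point $w$, we call $\up w = \{v \mid v \ge w\}$ the {\em cone} of $w$ and put $w^{>} = \{v \mid v > w\}$. Distinct points $v,w$ are {\em twins} if $v^{>} = w^{>}$. We say that one frame {\em maps onto} another if there is a surjective p-morphism from the first to the second.

A {\em model} over a finite set of variables is a frame together with an upset for each variable, and $\val(w)$ is the set of variables true at $w$. A model is {\em reduced} if every valuation-preserving p-morphism from it is injective. Each model maps onto a unique reduced model, its {\em reduct}. Isomorphic models are identified. We need three standard facts (see~\cite{Bez06,CZ97}).

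\begin{itemize}
\item[(F1)] (de Jongh and Troelstra) A non-injective p-morphism between frames identifies two points $v,w$ such that either $v,w$ are twins or $v^{>} = \up w$.
\item[(F2)] (Jankov) For each frame $A$ there is a formula that is refutable on a frame $W$ iff some cone of $W$ maps onto $A$.
\item[(F3)] (de Jongh) For each reduced model $M$ over $X$ there is a formula $\psi(M)$ over $X$ that is refuted in a model iff some cone of that model has reduct $M$.
\end{itemize}

Let $\C$ be a class of frames closed under taking cones, and let $\V$ be generated by the Heyting algebras of upsets of its members. A finite set of identities over $X$ may be replaced by a single identity $\f \eq \top$, and $\si$ is a unifier iff $\si(\f)$ is valid in $\C$. Given a model $M$, let $\si^*M$ be the model over $X$ on the same frame in which $x$ holds wherever $\si(x)$ holds in $M$. The {\em image} $\img(\si)$ is the set of reducts of the models $\si^*M$ whose frame is in $\C$.

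\begin{lemma}\label{l:image}
For substitutions $\si,\tau$ defined on $X$,
\[
\si \eleq \tau \quad \Longleftrightarrow \quad \img(\si) \subseteq \img(\tau).
\]
\end{lemma}
\begin{proof}
The identity $\si(\alpha) \eq \si(\beta)$ holds in $\V$ iff $\alpha \leftrightarrow \beta$ holds in each member of $\img(\si)$. This gives the implication from right to left. For the converse, (F3) shows that $M \notin \img(\si)$ iff $\si$ unifies $\psi(M) \eq \top$, and likewise for $\tau$.
\end{proof}

\section{Ladder Frames}\label{s:frames}

Let $\Lambda$ be the poset on $\{o,h,w_1,w_2,\ldots\}$ in which $o$ is the greatest element and the remaining strict relations are
\[
w_j < w_i \ \mbox{ for } j \ge i+2, \qquad\qquad w_j < h \ \mbox{ for } j \ge 4.
\]
The points $w_i$ form the Rieger--Nishimura ladder. Put $\I = \{5,6,\ldots\}$, and for $n \in \I$ let
\[
F_n = \up w_n = \{o,h,w_1,\ldots,w_{n-2},w_n\}.
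\]
If a frame $W$ has a greatest element and $W'$ is any frame, then $W \oplus W'$ is obtained by placing $W$ below $W'$ and identifying the greatest element of $W$ with the root of $W'$. Let $D$ consist of a root, a greatest element, and four incomparable points between them. We define
\[
A_n = D \oplus F_n.
\]

\begin{lemma}\label{l:rigid}
Let $m,n \in \I$.
\begin{itemize}
\item[(i)] If $W \oplus W'$ maps onto $F_m$, then so does $W$ or $W'$.
\item[(ii)] $A_n$ maps onto $F_m$ iff $m=n$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The common point of $W$ and $W'$ is sent to a point comparable with every point of $F_m$, and hence to $o$ or $w_m$. In the first case the restriction to $W$ is a p-morphism onto $F_m$. In the second case the restriction to $W'$ is.

(ii) Collapsing $D$ to a point maps $A_n$ onto $F_n$. Conversely, suppose that $A_n$ maps onto $F_m$. As $F_m$ contains a four-element chain, $D$ does not map onto it. So by (i) there is a p-morphism $f$ from $F_n$ onto $F_m$.

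In both frames, the points belonging to three-element antichains are exactly $h,w_1,w_2,w_3$. Preimages of incomparable points are incomparable, so $f$ permutes these four points. Also $f(o)=o$. For $j \ge 4$, the upset $w_j^{>}$ is not principal and $w_j$ has no twin. Hence $f$ is injective by (F1). Since $|F_n| = n+1$, we get $m=n$.
\end{proof}

Call a frame {\em thin} if it has a greatest element and every antichain with more than three elements
\begin{itemize}
\item consists of exactly four points, which are pairwise twins, and
\item is the set of immediate successors of some point.
\end{itemize}
The frames $D$ and $F_n$ are thin, and $W \oplus W'$ is thin whenever $W$ and $W'$ are.

For $P \subseteq \I$, let $\C_P$ be the class of frames in which every point $w$ with more than three immediate successors satisfies:
\[
\up w \mbox{ is thin, and maps onto } F_m \mbox{ only if } m \in P.
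\]
We abbreviate $\C_{\{n\}}$ to $\C_n$. Clearly $\C_P \cap \C_{P'} = \C_{P \cap P'}$. By Lemma~\ref{l:rigid}, $A_n \in \C_P$ iff $n \in P$.

\begin{lemma}\label{l:closure}
$\C_P$ is closed under taking cones, taking p-morphic images, and adding a root to a disjoint union of at most three members.
\end{lemma}
\begin{proof}
Only the claim about images needs proof. Let $f$ be a p-morphism from $W$ onto $W'$.

Suppose first that $W$ is thin. Then $W'$ has a greatest element. An antichain of $W'$ with more than three elements lifts to an antichain of $W$. This consists of four twins $v_1,\ldots,v_4$, which are the immediate successors of some $v$. The points $f(v_i)$ are incomparable, so none of them lies in $f(v_1^{>})$. Hence they are twins, and they are the immediate successors of $f(v)$. So $W'$ is thin.

Now suppose that $W \in \C_P$ and that $w' \in W'$ has more than three immediate successors. Let $w$ be a maximal preimage of $w'$. Each immediate successor of $w'$ is the image of an immediate successor of $w$, so $w$ also has more than three. As $\up w$ maps onto $\up w'$, the required condition passes from $w$ to $w'$.
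\end{proof}

Let $J_n$ be the formula given by (F2) for $A_n$, written in a fresh set of variables for each $n$. By Lemma~\ref{l:closure}, $J_n$ is refutable in $\C_P$ iff $n \in P$. We also need a single formula that detects all sufficiently large indices.

\begin{lemma}\label{l:uniform}
For each $j \in \I$ there is a formula $K_j$ such that:
\begin{itemize}
\item[(i)] $K_j$ is refutable on $A_n$ for every $n \ge j+2$;
\item[(ii)] if $K_j$ is refutable in $\C_n$, then $n \ge j$.
\end{itemize}
\end{lemma}
\begin{proof}
Take variables $q_1,\ldots,q_4$ and a variable $p_Y$ for each upset $Y$ of $F_j$, writing $p$ for $p_{F_j}$. Let $\theta$ be the conjunction of $\lnot p_\emptyset$ and all formulas
\begin{gather*}
p_{Y \cap Y'} \leftrightarrow (p_Y \land p_{Y'}), \qquad
p_{Y \cup Y'} \leftrightarrow (p_Y \lor p_{Y'}), \\
p_{Y \to Y'} \leftrightarrow \bigl(p \land (p_Y \to p_{Y'})\bigr).
\end{gather*}
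In a model of $\theta$, finite duality gives a p-morphism $g$ from the truth set of $p$ into $F_j$ such that $g^{-1}(Y)$ is the truth set of $p_Y$. For $v \in F_j$, put $\nu_v = p \to p_Y$, where $Y = \{u \in F_j \mid u \not\le v\}$. Then $\nu_v$ fails at $w$ iff $g$ sends some point of $\up w$ to $v$.

Let $K_j$ be the implication with conclusion $q_1 \lor \cdots \lor q_4$ whose premise is the conjunction of
\begin{gather*}
\theta, \qquad (\nu_h \lor \nu_{w_1} \lor \nu_{w_2}) \to p, \qquad \nu_{w_j} \to q_1, \\
\Bigl(q_i \to \bigvee_{k \neq i} q_k\Bigr) \to \bigvee_{k \neq i} q_k \qquad (1 \le i \le 4).
\end{gather*}
The last four conjuncts are the premises of a Gabbay--de Jongh axiom.

(i) For $n \ge j+2$, $F_j$ is an upset of $A_n$. Make $p_Y$ true exactly on $Y$, and $q_i$ exactly on the cone of the $i$th immediate successor of the root. Every point outside $F_j$ lies below $h,w_1,w_2$, and every point not below or equal to $w_j$ lies in $F_n$. The premise therefore holds everywhere, while the conclusion fails at the root.

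(ii) In a model on a frame from $\C_n$, let $w$ be a maximal point satisfying the premise but not the conclusion. For each $i$, some point above $w$ satisfies $q_i$ and no other $q_k$. Every immediate successor of $w$ satisfies some $q_k$, so $w$ has at least four immediate successors.

We extend $g$ to a p-morphism $\up w \to \Lambda$, working downwards. Suppose that $p$ fails at $v$ and that $g$ is defined on $v^{>}$. Then $g(v^{>})$ is a finite upset of $\Lambda$ containing $h,w_1,w_2$. If $i$ is the largest index with $w_i \in g(v^{>})$, this upset is either $\up w_i$ or $w_{i+2}^{>}$. Put $g(v) = w_i$ or $g(v) = w_{i+2}$ accordingly.

As $\nu_{w_j}$ fails at $w$, the range of $g$ contains $w_j$. So $\up w$ maps onto $F_m$ for some $m \ge j$. The definition of $\C_n$ gives $m=n$.
\end{proof}

For disjoint sets $N,P \subseteq \I$ with $N$ infinite, let $\V(N,P)$ be the variety generated by the Heyting algebras of upsets of the frames in
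\[
\bigcup_{n \in N} \C_{P \cup \{n\}}.
\]
Images of $\V(N,P)$-unifiers are always taken with respect to this class of frames.

\section{Canonical Unifiers}\label{s:canonical}

We first give a general method for defining substitutions. It says that a labelling computed from the top of a model downwards, using finitely many decreasing states, is definable provided that repeating a point does not change its state.

Let $Z$ be a finite set of variables and $Q \supseteq Z$ a finite set. Suppose that for all $s \subseteq Q$ and $a \subseteq s \cap Z$ we are given a set $G(a,s) \subseteq s$ with $G(a,s) \cap Z = a$. In any model over $Z$, define recursively
\[
s(w) = \bigcap_{v > w} \st(v), \qquad \st(w) = G(\val(w),s(w)),
\]
where the empty intersection is $Q$. Call the model {\em stable} if $G(\val(w),\st(w)) = \st(w)$ for every point $w$.

\begin{lemma}\label{l:definable}
For each $q \subseteq Q$ there is a formula $\chi_q$ over $Z$ such that, in every stable model, $\chi_q$ holds at $w$ iff $q \subseteq \st(w)$.
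\end{lemma}
\begin{proof}
Assume inductively that $\chi_{q'}$ is given for all $q' \supsetneq q$. Put $a = q \cap Z$, and for $i \in Q$ and $s \subseteq Q$ let
\begin{gather*}
\delta = \bigvee_{q' \supsetneq q} \chi_{q'}, \qquad
\pi_i = \delta \to \bigvee_{q' \supsetneq q,\ i \in q'} \chi_{q'}, \\
\gamma_s = \bigwedge_{i \in s} \pi_i \to \Bigl(\delta \lor \bigvee_{i \in Q \setminus s} \pi_i\Bigr).
\end{gather*}
Then $\delta$ holds at $v$ iff $\st(v) \supsetneq q$. Let $r(v)$ be the intersection of the states of those points of $\up v$ that satisfy $\delta$. Then $\pi_i$ holds at $v$ iff $i \in r(v)$. So $\gamma_s$ fails at $v$ iff some $v' \ge v$ refutes $\delta$ and has $r(v')=s$. Note that $r(v) = s(v)$ whenever $v$ is a maximal point refuting $\delta$. Define
\[
\chi_q = \bigwedge a \ \land\ \Bigl(\bigvee (Z \setminus a) \to \delta\Bigr) \ \land\ \Bigl(\bigwedge_{s \supseteq a,\ G(a,s)=q} \gamma_s \to \delta\Bigr).
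\]

Suppose that $q \subseteq \st(w)$. The first conjunct clearly holds at $w$. Any $v \ge w$ refuting $\delta$ has state $q$ and valuation $a$, which gives the second. If $v' \ge v$ is a maximal point refuting $\delta$, then $G(a,s(v'))=q$ and $\gamma_{s(v')}$ fails at $v$. This gives the third.

Conversely, suppose that $\chi_q$ holds at $w$. We show that $q \subseteq \st(v)$ for all $v \ge w$, working downwards. This is clear if $\delta$ holds at $v$, so assume that it fails. Then $\val(v)=a$. If $v$ is a maximal point refuting $\delta$, the third conjunct gives $G(a,s(v))=q$. Otherwise some point strictly above $v$ has state $q$, and all have states containing $q$. Then $s(v)=q$, and stability gives $\st(v) = G(a,q) = q$.
\end{proof}

For the rest of this section, fix an infinite set $N \subseteq \I$, the variety $\V = \V(N,\emptyset)$, and a formula $\f$ over a finite set $X$. Let $S$ consist of $\bot$, the variables in $X$, and the subformulas of $\f$. The {\em trace} $\tr(w)$ of a point in a model over $X$ is the set of members of $S$ true at $w$.

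For $t,s \subseteq S$, write $t \lhd s$ if $t \subseteq s$, $\bot \notin t$, and the following hold for the compound formulas in $S$:
\begin{align*}
\alpha \land \beta \in t \quad &\Longleftrightarrow \quad \alpha \in t \mbox{ and } \beta \in t,\\
\alpha \lor \beta \in t \quad &\Longleftrightarrow \quad \alpha \in t \mbox{ or } \beta \in t,\\
\alpha \to \beta \in t \quad &\Longleftrightarrow \quad \alpha \to \beta \in s, \mbox{ and } \alpha \notin t \mbox{ or } \beta \in t.
\end{align*}
A labelling $t$ of a frame by subsets of $S$ is the trace function of a model iff
\begin{equation}\label{e:trace}
t(w) \lhd \bigcap_{v > w} t(v) \quad \mbox{for all } w,
\end{equation}
where the empty intersection is $S$. This follows by induction on formulas.

Call a set $U$ of subsets of $S$ {\em closed} if
\begin{itemize}
\item each $t \in U$ contains $\f$ and satisfies $t \lhd t$, and
\item for $0 \le k \le 3$ and $t_1,\ldots,t_k \in U$, some $t \in U$ satisfies $t \lhd t_1 \cap \cdots \cap t_k$.
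\end{itemize}
A {\em profile} $(T,\mathbf{U})$ consists of a closed set $T$ and an eventually constant sequence $\mathbf{U} = (U_n)_{n \in N}$ of closed sets containing $T$.

Let $M_n(T,U)$ be the set of reduced models over $X$ with frame in $\C_n$ in which all traces lie in $U$ and the traces of maximal points lie in $T$. For a profile $(T,\mathbf{U})$, put
\[
M(T,\mathbf{U}) = \bigcup_{n \in N} M_n(T,U_n).
\]

\begin{theorem}\label{t:canonical}
For every profile $(T,\mathbf{U})$ there is a $\V$-unifier $\tau$ of $\f \eq \top$, defined on $X$, with $\img(\tau) = M(T,\mathbf{U})$.
\end{theorem}

\begin{proof}
We describe a labelling rule to which Lemma~\ref{l:definable} applies. The rule uses labels from $T$ until it detects the index $n$ of the frame, and labels from $U_n$ afterwards. Closedness provides a label for any point with at most three immediate successors. To deal with four, the rule restricts the labels available to twins.

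\smallskip
{\em The rule.} Choose $j \in \I$ such that $U_n$ has a constant value $U_\infty$ for $n \in N$, $n \ge j$. Our {\em certificates} are the formula $K_j$, with associated set $U_\infty$, and the formulas $J_n$ for $n \in N$, $n \le j+1$, with associated sets $U_n$. By Lemma~\ref{l:uniform}, for each $n \in N$:
\begin{itemize}
\item[($*$)] some certificate is refutable on $A_n$, and every certificate refutable in $\C_n$ has associated set $U_n$.
\end{itemize}
Let $Z$ consist of the following fresh variables:
\begin{itemize}
\item $u_\alpha$ for each $\alpha \in S$;
\item a set $C$ of $4 \cdot 2^{|S|}$ variables;
\item $e_{B,t}$ for each $B \subseteq C$ and $t \subseteq S$;
\item $k_\kappa$ for each certificate $\kappa$, and one further variable $g$.
\end{itemize}
Let $Q$ be the disjoint union of $Z$ and $S$. For $s \subseteq Q$, write $\bar s = s \cap S$. If some $k_\kappa$ is missing from $s$, let $U(s)$ be the set associated with the first such $\kappa$. Otherwise let $U(s) = T$.

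Say that $s$ is {\em blocked} if no $t \in U(s)$ satisfies $t \lhd \bar s$. Call a set $E \subseteq U(s)$ {\em good for $s$} if $1 \le |E| \le 4$, each $t \in E$ satisfies $t \lhd \bar s$, and some $t' \in U(s)$ satisfies $t' \lhd \bigcap E$. If $s$ is not blocked, then some singleton is good for $s$. In this case put
\[
E(s) = \{t \subseteq S \mid e_{s \cap C,\,t} \in s\}
\]
if this set is good for $s$, and otherwise let $E(s)$ be a fixed good singleton.

For $a \subseteq s \cap Z$, let $t_a = \{\alpha \in S \mid u_\alpha \in a\}$. Define $G(a,s) = a \cup t$, where $t$ is given by the first applicable clause:
\begin{itemize}
\item[(G1)] $t = \bar s$, if $s$ is blocked, or if $a = s \cap Z$ and $\bar s \in U(s)$;
\item[(G2)] $t = t_a$, if $t_a \in U(s)$, $t_a \lhd \bar s$, and at least one of the following holds:
\[
\bot \in s, \qquad g \notin a, \qquad t_a = \bar s, \qquad t_a \in E(s);
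\]
\item[(G3)] $t$ is a fixed member of $E(s)$.
\end{itemize}
Let $b$ be one more fresh variable. For $x \in X \subseteq S$, let $\tau(x)$ be obtained from the formula $\chi_{\{x\}}$ of Lemma~\ref{l:definable} by substituting $\kappa$ for each $k_\kappa$ and $\lnot b \lor \lnot\lnot b$ for $g$. From now on, $k_\kappa$ and $g$ are interpreted by these formulas. We call $t(w) = \st(w) \cap S$ the {\em label} of $w$.

\smallskip
{\em The inclusion $\img(\tau) \subseteq M(T,\mathbf{U})$.} Consider a model $M$ with frame in $\C_n$, where $n \in N$. By ($*$), each of $U(s(w))$ and $U(\st(w))$ is $T$ or $U_n$, and
\[
U(s(v)) \subseteq U(s(w)) \subseteq U(\st(w)) \qquad \mbox{for } w \le v.
\]
Working downwards, we show that $s(w)$ is not blocked. The three clauses then give $t(w) \in U(s(w))$ and $t(w) \lhd \overline{s(w)}$.

The set $\overline{s(w)}$ is the intersection of the labels of the immediate successors of $w$. If there are at most three of these, closedness of $U(s(w))$ suffices. Otherwise $\up w$ is thin, and the immediate successors are four twins $v_1,\ldots,v_4$. They share the same set $s = s(v_i)$. As $\up w$ has a greatest element, they are not maximal and they satisfy $g$. In particular $\bot \notin s$, so their labels lie in $E(s) \cup \{\bar s\}$.

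If the labels are four distinct members of $E(s)$, then $s(w)$ is not blocked because $E(s)$ is good for $s$. If not, two labels coincide or one equals $\bar s$, which contains the others. Then $\overline{s(w)}$ is an intersection of three labels, and closedness applies again.

Since $t(w) \in U(\st(w))$, clause (G1) shows that $M$ is stable. By Lemma~\ref{l:definable} and \eqref{e:trace}, the labels are the traces in $\tau^*M$. They lie in $U_n$, and in $T$ at maximal points. All of them contain $\f$, so $\tau$ is a unifier. By Lemma~\ref{l:closure}, the reduct of $\tau^*M$ belongs to $M_n(T,U_n)$.

\smallskip
{\em The inclusion $M(T,\mathbf{U}) \subseteq \img(\tau)$.} Let $n \in N$ and $L \in M_n(T,U_n)$. For each point $w$ of $L$, we construct a model $L_w$ that maps onto the cone of $w$, preserving valuations.
\begin{itemize}
\item If $w$ has one, two, or three immediate successors $v$, take the disjoint union of the models $L_v$ and add a root with the valuation of $w$.
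\item Otherwise $\up w$ is thin (possibly a single point). Form $\up w \oplus A_n$, giving every point of $A_n$ the valuation of the greatest element of $\up w$. Take two disjoint copies of this model, called {\em pieces}, and add a root with the valuation of $w$.
\end{itemize}
Let $L'$ be the model obtained for the root of $L$. Its reduct is $L$, and its pieces are disjoint thin upsets. A point of $L'$ with more than three immediate successors has cone $A_n$, or cone $\up v \oplus A_n$ for a point $v$ of $L$ with more than three immediate successors. So the frame of $L'$ lies in $\C_n$, by Lemma~\ref{l:rigid}.

Call a non-maximal point $d$ of a piece {\em critical} if $\tr(d) \neq \bigcap_{v>d} \tr(v)$. Critical points with the same trace are incomparable, so each piece has at most $|C|$ critical points. Within each piece, assign distinct variables $c_d \in C$ to them. We now interpret the variables of $\tau$ on the frame of $L'$.
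\begin{itemize}
\item The variable $u_\alpha$ holds where $\alpha$ holds in $L'$.
\item The variable $b$ holds exactly on the first piece of each pair.
\item Some certificate fails at the root of each added copy of $A_n$. This can be arranged by ($*$), as these copies are disjoint upsets.
\item Within a piece, $c_d$ holds exactly on $d^{>}$. Let $B_d$ be the set of variables from $C$ that hold throughout $d^{>}$.
\item For each critical point $d$, the variable $e_{B_d,\tr(d)}$ holds throughout the piece containing $d$.
\end{itemize}
Variables are false wherever no value has been specified.

We show, working downwards, that $t(w) = \tr(w)$ for every point $w$. With $a = \val(w)$, we have $t_a = \tr(w)$, and $t_a \lhd \overline{s(w)}$ by the induction hypothesis. Also $t_a \in U(s(w))$. Indeed, if $w$ lies in an added copy of $A_n$, then $\tr(w) \in T$. Otherwise a certificate fails strictly above $w$, so $U(s(w)) = U_n$.

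If (G1) applies, then $a = s(w) \cap Z$, and inspecting the variables $u_\alpha$ gives $\overline{s(w)} = \tr(w)$, as required. If not, we claim that (G2) applies. At maximal points, $\bot \in s(w)$. Points outside the pieces lie below both pieces of a pair, so they refute $g$. At the remaining non-critical points, $t_a = \overline{s(w)}$.

Finally, let $w$ be critical, so that $s(w) \cap C = B_w$. If $d$ is a critical point of the same piece and $B_d = B_w$, then $c_d \in B_w$ and $c_w \in B_d$, so $d^{>} = w^{>}$. The set
\[
\{t \mid e_{B_w,t} \in s(w)\}
\]
therefore consists of $\tr(w)$ and traces of twins of $w$ in the piece. We check that it is good for $s(w)$. If it has at most three members, this follows from closedness of $U_n$. Otherwise, by thinness, it consists of the traces of the four immediate successors of some point, whose own trace lies in $U_n$. So this set is $E(s(w))$, and (G2) applies.

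Thus $\tau^*$ sends our model to $L'$, and $L \in \img(\tau)$.
\end{proof}

\section{Case Studies}\label{s:cases}

We first consider one problem that behaves badly in every variety $\V(N,P)$, and then specialize $N$ and $P$. The results are collected in Table~\ref{table}, whose first two rows are taken from~\cite{CM15}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Variety & Unification Type & Exact Type\\
\hline\hline
Boolean algebras & Unitary & Unitary\\
\hline
Heyting algebras & Finitary & Finitary\\
\hline
$\V(N,\emptyset)$, as in Theorem~\ref{t:infinitary} & Nullary & Infinitary\\
\hline
$\V(N,\I \setminus N)$, as in Theorem~\ref{t:nullary} & Nullary & Nullary\\
\hline
\end{tabular}
\end{center}
\caption{The four exact types in varieties of Heyting algebras}
\label{table}
\end{table}

Fix $\V = \V(N,P)$, and let
\[
\Si_0 = \{x \lor y \eq \top\} \cup \{z_i \eq z_i \mid 1 \le i \le 10\}.
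\]
Define a model $B_n^x$ on $A_n$ as follows. The variable $x$ fails only at the root, and $y$ holds everywhere. The $z_i$ are interpreted as the cones of $o,h,w_1,w_2,w_3,w_n$ and of the four immediate successors of the root. Every pair of points of the kind described in (F1) lies among these ten, so $B_n^x$ is reduced. Define $B_n^y$ by exchanging $x$ and $y$.

For disjoint finite sets $I,I' \subseteq N$, let $\si_{I,I'}$ fix each $z_i$ and satisfy
\[
\si_{I,I'}(x) = \bigwedge_{n \in I} J_n, \qquad \si_{I,I'}(y) = \bigwedge_{n \in I'} J_n.
\]

\begin{lemma}\label{l:choice}
\begin{itemize}
\item[(i)] $\si_{I,I'}$ is a unifier of $\Si_0$. Its image contains $B_n^x$ for $n \in I$ and $B_n^y$ for $n \in I'$.
\item[(ii)] If $\si$ is a unifier of $\Si_0$, $n \in N$, and $B_n^x \in \img(\si)$, then $\si(y)$ is valid in $\C_{P \cup \{n\}}$ and $B_n^y \notin \img(\si)$. The same holds with $x$ and $y$ exchanged.
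\end{itemize}
\end{lemma}
\begin{proof}
(i) In $\C_{P \cup \{n\}}$, the formula $J_m$ is valid for every $m \in N \setminus \{n\}$. On $A_n$, the formula $J_n$ is refutable, and can fail only at the root. Both claims follow.

(ii) By Lemma~\ref{l:closure}, a generating frame of $\V$ that maps onto $A_n$ lies in $\C_{P \cup \{n\}}$. So $\si(x)$ is refutable in this class. If $\si(y)$ were also refutable there, adding a root below the two countermodels would refute $\si(x) \lor \si(y)$. Hence $\si(y)$ is valid in the class, and this excludes $B_n^y$ from the image.
\end{proof}

A clause $\Si \Rightarrow \De$ is {\em admissible} if every substitution that unifies $\Si$ unifies some member of $\De$. As observed in~\cite{CM15}, a finite $\eleq$-complete set of unifiers bounds the number of conclusions that an admissible clause can need. There is no such bound for $\Si_0$.

\begin{theorem}\label{t:clauses}
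For each $k \ge 1$ there is a $\V(N,P)$-admissible clause $\Si_0 \Rightarrow \De$, in the variables of $\Si_0$, with $k+1$ conclusions, none of which can be omitted. Hence the exact type of $\V(N,P)$ is infinitary or nullary.
\end{theorem}
\begin{proof}
Choose distinct $n_1,\ldots,n_k \in N$. Let $\De = \{\psi_i \eq \top \mid 0 \le i \le k\}$, where
\[
\psi_0 = \psi(B_{n_1}^x), \qquad
\psi_i = \psi(B_{n_i}^y) \land \psi(B_{n_{i+1}}^x) \quad (0<i<k), \qquad
\psi_k = \psi(B_{n_k}^y).
\]
Suppose that a unifier of $\Si_0$ unifies no member of $\De$. By (F3) and Lemma~\ref{l:choice}(ii), its image contains $B_{n_1}^x,\ldots,B_{n_k}^x$ in turn. It also contains $B_{n_k}^y$, a contradiction. So the clause is admissible.

For $I = \{n_1,\ldots,n_i\}$ and $I' = \{n_{i+1},\ldots,n_k\}$, the unifier $\si_{I,I'}$ does not unify $\psi_l \eq \top$ for any $l \neq i$. Hence no conclusion can be omitted.

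If there were an $\eleq$-complete set of $k$ unifiers, choosing one conclusion unified by each would give an admissible clause with at most $k$ of these conclusions. So $\Si_0$ has no finite complete set.
\end{proof}

\begin{theorem}\label{t:unification}
$\V(N,P)$ has nullary unification type.
\end{theorem}
\begin{proof}
Take distinct $m,n \in N$. Suppose that $\si$ is a $\leqn$-maximal unifier of $\Si_0$ with $\si_{\{n\},\{m\}} \leqn \si$. By Lemmas~\ref{l:image} and~\ref{l:choice}, $\si(y)$ is valid in $\C_{P \cup \{n\}}$ and $\si(x)$ is valid in $\C_{P \cup \{m\}}$. In particular, $\si(x)$ is valid in $\C_\emptyset$.

Let $r$ be the number of variables of $\si(x)$. Add below $F_n$ a set $H$ of $2^r+4$ twins, each with strict upset $F_n$. For every four-element set $Y \subseteq H$, take a copy $J_Y$ of $J_n$ in fresh variables. Identify $F_n \cup Y$ with $A_n$ minus its root. Interpret the variables of $J_Y$ there according to a valuation refuting $J_Y$ on $A_n$, and make them false on $H \setminus Y$. Let $\rho$ be the conjunction of all $J_Y$.

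Let $\si'$ agree with $\si$, except that $\si'(x) = \si(x) \land \rho$. This is a unifier, because $\si(y)$ is valid in $\C_{P \cup \{n\}}$ and $\rho$ is valid in the other generating classes. Both $\rho$ and $\si(x)$ are classical tautologies, so their variable-free instances are equivalent to $\top$. It follows that $\si \leqn \si'$, and then $\si' \leqn \si$ by maximality. Replacing all variables outside $\rho$ by $\top$, we obtain a substitution $\eta$, with values in the variables of $\rho$, such that
\[
\V \models \eta(\si(x)) \eq \rho.
\]

Some two points of $H$ agree on $\eta(p)$ for all $r$ variables $p$ of $\si(x)$. Choose $Y$ containing both, and add a root below $F_n \cup Y$ so as to obtain a model $M$ on $A_n$ refuting $J_Y$. Then $\eta^*M$ refutes $\si(x)$, and the two chosen twins have the same valuation in it. Identifying them gives a countermodel to $\si(x)$ in which every point has at most three immediate successors. Its frame lies in $\C_\emptyset$, a contradiction.
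\end{proof}

We can now prove the central result.

\begin{theorem}\label{t:infinitary}
There is an infinite set $N_0 \subseteq \I$ such that $\V(N,\emptyset)$ has infinitary exact type for every infinite $N \subseteq N_0$.
\end{theorem}
\begin{proof}
For given $X$ and $\f$, we use the notation of Section~\ref{s:canonical}. Split $M_n(T,U)$ into the set $M_\emptyset(T,U)$ of its members with frame in $\C_\emptyset$, which does not depend on $n$, and the remainder $R_n(T,U)$. Consider the following functions of $n \in \I$:
\begin{itemize}
\item[(a)] for a substitution $\si$ on $X$, the set $U_n^\si$ of all traces occurring in models $\si^*M$ with frame in $\C_n$;
\item[(b)] for a closed set $T$, the preorder $\le_n^T$ on closed supersets of $T$ defined by $U \le_n^T U'$ iff $R_n(T,U) \subseteq R_n(T,U')$.
\end{itemize}
None of these functions depends on $N$. Each takes finitely many values, and there are countably many of them as $X,\f,\si,T$ vary. Choose a decreasing sequence of infinite subsets of $\I$ such that the $i$th function is constant on the $i$th set. Let $N_0$ be obtained by choosing a new element from each set. All the functions are then eventually constant on $N_0$.

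Let $N \subseteq N_0$ be infinite, and let $\f \eq \top$ be any $\V(N,\emptyset)$-unifiable problem over a finite set $X$. By Theorem~\ref{t:clauses}, it is enough to show that its unifiers have a $\mu$-set under $\eleq$.

Given a unifier $\si$, let $T^\si$ be the set of traces occurring in models $\si^*M$ with frame in $\C_\emptyset$. By Lemma~\ref{l:closure}, $T^\si$ and the sets $U_n^\si$ for $n \in N$ are closed. By the choice of $N_0$, they form a profile $(T^\si,\mathbf{U}^\si)$, and clearly $\img(\si) \subseteq M(T^\si,\mathbf{U}^\si)$. So the unifiers of Theorem~\ref{t:canonical} form a complete set, by Lemma~\ref{l:image}. It remains to show that the sets $M(T,\mathbf{U})$, ordered by inclusion, have a $\mu$-set. There are finitely many closed sets, so by Lemma~\ref{l:union} we may fix $T$.

Consider a profile $(T,\mathbf{U})$. As $\C_m \cap \C_n = \C_\emptyset$ for $m \neq n$, the set $M(T,\mathbf{U})$ splits according to the frames of its members into
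\[
\bigcup_{n \in N} M_\emptyset(T,U_n) \qquad \mbox{and} \qquad R_n(T,U_n) \quad (n \in N).
\]
Inclusion between two such sets is inclusion of the corresponding parts.

Choose a finite set $N' \subseteq N$ on which $\mathbf{U}$ takes all its values, and such that both $U_n$ and $\le_n^T$ are constant for $n \in N \setminus N'$. For this constant preorder, choose a maximal element $U$ above the constant value of $U_n$. Put $U'_n = U_n$ for $n \in N'$ and $U'_n = U$ otherwise. Then $(T,\mathbf{U}')$ is a profile, and
\[
M(T,\mathbf{U}) \subseteq M(T,\mathbf{U}').
\]

Now suppose that $M(T,\mathbf{U}') \subseteq M(T,\mathbf{U}'')$. Maximality of $U$ gives $R_n(T,U''_n) = R_n(T,U)$ for all $n \in N \setminus N'$. There are finitely many remaining parts, and finitely many possibilities for each. So only finitely many sets of the form $M(T,\mathbf{U}'')$ contain $M(T,\mathbf{U}')$. One of them is maximal, as required.
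\end{proof}

The proof relies, through Theorem~\ref{t:canonical}, on a single formula that detects almost all indices in $N$. If the indices outside $N$ are permitted in every frame, such a formula need not exist.

\begin{theorem}\label{t:nullary}
Let $\mathcal{N}$ be a chain of infinite subsets of $\I$. For all but countably many $N \in \mathcal{N}$, the variety $\V(N,\I \setminus N)$ has nullary exact type.
\end{theorem}
\begin{proof}
Put $P = \I \setminus N$, and suppose that the exact type of $\V(N,P)$ is not nullary. Take distinct $m,n \in N$ and an $\eleq$-maximal unifier $\si$ of $\Si_0$ with $\si_{\{n\},\{m\}} \eleq \si$. By Lemmas~\ref{l:image} and~\ref{l:choice}, the formula $\xi_N = \si(x) \land \si(y)$ is valid in $\C_P$.

We claim that $\xi_N$ is refutable in $\C_{P \cup \{k\}}$ for every $k \in N$. Suppose that it is valid there, so that $B_k^x \notin \img(\si)$. Define $\si'(x) = \si(x) \land J_k$, with $J_k$ in fresh variables, and $\si'(y) = \si(y)$. Let $\si'$ send the $z_i$ to distinct fresh variables. Then $\si'$ is a unifier, $\si \leqn \si'$, and $B_k^x \in \img(\si')$. This contradicts the maximality of $\si$.

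If $N' \subsetneq N$, then $\I \setminus N'$ contains $P \cup \{k\}$ for some $k \in N$. So $\xi_N$ is refutable in $\C_{\I \setminus N'}$ and cannot serve as $\xi_{N'}$. The assignment $N \mapsto \xi_N$ is therefore injective on those members of $\mathcal{N}$ for which the exact type is not nullary. There are only countably many formulas, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every $\V(N,P)$ is generated by finite algebras and has nullary unification type by Theorem~\ref{t:unification}. The varieties $\V(N,\emptyset)$ are pairwise distinct, since $J_n \eq \top$ holds in $\V(N,\emptyset)$ iff $n \notin N$. So Theorem~\ref{t:infinitary} provides continuum many of infinitary exact type.

The varieties $\V(N,\I \setminus N)$ are also pairwise distinct: for $m \neq n$, the identity $J_m \lor J_n \eq \top$ holds in this variety iff $m,n \in N$. Identifying $\I$ with the rationals, the Dedekind cuts form a chain of continuum many infinite sets. Theorem~\ref{t:nullary} then provides continuum many varieties of nullary exact type.
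\end{proof}

\begin{corollary}
Each of the four exact types is the exact type of an intermediate logic with the finite model property.
\end{corollary}

\section{Concluding Remarks}\label{s:remarks}

Exact unification does not restore finite complete sets of unifiers for all intermediate logics, and it can fail to do so in both possible ways. In the varieties of Theorem~\ref{t:infinitary}, passing to the exact preorder makes minimal complete sets exist for every problem, but does not make them all finite.

Two problems remain open. First, our examples are selected by diagonal and counting arguments, and we do not know whether a finitely axiomatizable intermediate logic can have infinitary exact type. Second, we have not settled the conjecture of Dzik, Kost, and Wojtylak for the usual unification type. By Theorem~\ref{t:unification}, none of our varieties is a counterexample. Theorem~\ref{t:infinitary} does show that a proof of the conjecture cannot treat the two preorders alike.

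\begin{thebibliography}{99}

\bibitem{Bez06}
N.~Bezhanishvili, {\em Lattices of Intermediate and Cylindric Modal Logics}, Ph.D. thesis, University of Amsterdam, 2006.

\bibitem{CM15}
L.~M. Cabrer and G.~Metcalfe, Exact unification and admissibility, {\em Logical Methods in Computer Science} 11(3:23) (2015), 1--15. Preliminary version: Exact unification, arXiv:1410.5583.

\bibitem{CZ97}
A.~Chagrov and M.~Zakharyaschev, {\em Modal Logic}, Oxford University Press, 1997.

\bibitem{DKW}
W.~Dzik, S.~Kost, and P.~Wojtylak, Unification types and union splittings in intermediate logics, arXiv:2205.10644.

\bibitem{Fin74}
K.~Fine, An ascending chain of S4 logics, {\em Theoria} 40 (1974), 110--116.

\bibitem{GdJ74}
D.~M. Gabbay and D.~H.~J. de Jongh, A sequence of decidable finitely axiomatizable intermediate logics with the disjunction property, {\em Journal of Symbolic Logic} 39 (1974), 67--78.

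\bibitem{Ghi99}
S.~Ghilardi, Unification in intuitionistic logic, {\em Journal of Symbolic Logic} 64 (1999), 859--880.

\bibitem{Ghi04}
S.~Ghilardi, Unification, finite duality and projectivity in varieties of Heyting algebras, {\em Annals of Pure and Applied Logic} 127 (2004), 99--115.

\bibitem{Iem01}
R.~Iemhoff, On the admissible rules of intuitionistic propositional logic, {\em Journal of Symbolic Logic} 66 (2001), 281--294.

\bibitem{Jan68}
V.~A. Jankov, The construction of a sequence of strongly independent superintuitionistic propositional calculi, {\em Soviet Mathematics Doklady} 9 (1968), 806--807.

\bibitem{Jer15}
E.~Je\v{r}\'abek, Blending margins: the modal logic K has nullary unification type, {\em Journal of Logic and Computation} 25 (2015), 1231--1240.

\end{thebibliography}

\end{document}
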